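\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\alg}{\mathbb{A}}
\newcommand{\cl}{\mathbb{B}}
\newcommand{\su}{\mathbb{S}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Inverse spectral theorem]{Noncommutative inverse spectral theorem for canonical systems}
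\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the inverse spectral problem for $2\times2$ canonical systems with coefficients in the quaternions, in the octonions and, more generally, in any subspace of the quadratic cone of a real alternative *-algebra that contains the reals. The Weyl function of such a system is slice regular, and we prove that it determines the Hamiltonian, which is only assumed to be measurable. This extends de Branges' uniqueness theorem to the noncommutative and nonassociative settings. As an application, every slice regular function with nonnegative real part on the quaternionic or octonionic half-space is shown to be the Weyl function of exactly one system.
\end{abstract}

\maketitle


\section{Introduction}

A central question of spectral theory is whether a differential equation can be reconstructed from its Weyl function. When the Weyl function is complex valued, the definitive answer is de Branges' theorem on canonical systems, a class of equations which includes Jacobi matrices, strings and Sturm--Liouville operators.

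We first state the problem when the algebra $\alg$ of coefficients is the complex field $\CC$, the skew field $\HH$ of quaternions or the algebra $\OO$ of octonions. A \emph{Hamiltonian} is a measurable function on $[0,\infty)$ of the form
\[
 H(t)=\begin{pmatrix}a(t)&b(t)\\-b(t)&d(t)\end{pmatrix},
 \qquad a,d\in\RR,\quad b\in\im\alg,\quad a+d=1,\quad ad\ge|b|^2 .
\]
Its \emph{canonical system} is the following equation for a row $v(t)\in\alg^2$:
\begin{equation}\label{system}
 v'(t)=-\lambda\,v(t)H(t)S,\qquad S:=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
For each $\lambda>0$ there is exactly one $m_H(\lambda)\in\alg\cup\{\infty\}$ such that the solution with $v(0)=(m_H(\lambda),1)$ is square integrable with respect to $H$, where $(\infty,1)$ stands for $(1,0)$. The function $m_H$ is the \emph{Weyl function} of $H$. The inverse spectral problem asks whether $m_H$ determines $H$, and which functions occur as $m_H$.

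For $\alg=\CC$, conjugation by $\mathrm{diag}(1,i)$ and a rotation of the spectral parameter turn \eqref{system} into the usual system with a real symmetric Hamiltonian of trace one. In this case the problem was solved by de Branges \cite{dB68} (see also \cite{Win95,Rom14,Rem18}): the map $H\mapsto m_H$ is a bijection onto the set formed by $\infty$ and by the holomorphic functions with nonnegative real part on the right half-plane. The hard part is the injectivity, which rests on his ordering theorem for Hilbert spaces of entire functions.

Over $\HH$ and $\OO$ the place of holomorphic functions is taken by \emph{slice regular} functions, introduced in \cite{GenStr07} and extended to real alternative *-algebras in \cite{GhiPer11}. Quaternionic Schur analysis is developed in \cite{ACS16}, and quaternionic de Branges spaces and canonical systems are studied in \cite{ACS20}. As far as we know, the analogue of de Branges' inverse spectral theorem has remained open even over $\HH$.

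The difficulty is not removed by writing quaternions as $2\times2$ complex matrices. For systems with a matrix Weyl function one has Potapov's existence theorem \cite{Pot55}, but the uniqueness theorems need further data or further hypotheses (cf.\ \cite{AroDym12}). A simple example shows why. Run two classical systems side by side with speeds $h(t)$ and $1-h(t)$, where $1/3\le h\le 2/3$. The Hamiltonian of the direct sum has trace one and depends on $h$, while its Weyl function is a diagonal matrix independent of $h$.

In this paper we show that the problem nevertheless has the same answer over $\HH$ and $\OO$ as over $\CC$, namely that
\begin{equation}\label{intro:main}
 H\longmapsto m_H\quad\text{is a bijection onto}\quad \PP\cup\{\infty\},
\end{equation}
where $\PP$ is the set of slice regular functions with nonnegative real part on $\{x\in\alg:\re x>0\}$. Injectivity is Theorem~\ref{T:main} and surjectivity is Proposition~\ref{P:onto}. Both are proved for coefficients in any subspace $M\supseteq\RR$ of the quadratic cone of a real alternative *-algebra, so they also cover the paravectors of the Clifford algebras $\RR_{0,n}$.

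As in the work of Ghiloni, Perotti and Recupero \cite{GPR17} on the Cauchy integral formula on a nonassociative algebra, products, including products with constants, are taken to be \emph{slice products}, and the Cauchy--Pompeiu formula is applied to the underlying stem functions. Accordingly, for a nonreal spectral parameter $x$ we read \eqref{system} as
\begin{equation}\label{slice system}
 \partial_t v(t,x)=-x\,\big(v(t,x)\cdot_x H(t)S\big).
\end{equation}
Given two Hamiltonians with the same Weyl function, we multiply a solution of one system by the square integrable solution of the other, and we subtract the Cauchy integral of the resulting jump on $\{\re x=0\}$. The two possible orders produce two entire functions. The decisive step is to prove that one of them is a polynomial. Here we use a property which general matrix functions lack: a stem function has an upper and a lower modulus, and \emph{they agree on the real axis}. Gluing them along that axis gives a single function, whose growth can be estimated as if it were subharmonic.

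The strategy of producing two entire functions which cannot both be large comes from the proof of de Branges' ordering theorem, and Lemma~\ref{L:two functions} extends \cite[Lemma~8]{dB68}. We prove it by Carleman's method \cite{Car33}, in the form given by Alt, Caffarelli and Friedman \cite{ACF84}. Mixed products of solutions of two equations appear in Bennewitz's proof of the Borg--Marchenko theorem \cite{Ben01} (see also \cite{LanWor11}). The existence proof follows the classical scheme of rational approximation and compactness. We do not use the theory of de Branges spaces or the known case $\alg=\CC$.


\section{Preliminaries}

\subsection{Alternative *-algebras and Clifford algebras}

Throughout the paper $\alg$ is a finite dimensional real alternative algebra with unit, endowed with a *-involution $x\mapsto x^c$. We suppose that $\su_\alg:=\{I\in\alg: I^c=-I,\ I^2=-1\}$ is not empty. The \emph{quadratic cone} $Q_\alg$ is the union of the planes $\CC_I:=\RR+\RR I$, $I\in\su_\alg$ (cf.\ \cite{GhiPer11}). For $x\in Q_\alg$ we put $\re x:=(x+x^c)/2$, $\im x:=(x-x^c)/2$ and $|x|^2:=xx^c$. We fix
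\[
 \text{a real vector subspace $M$ of $\alg$ such that $\RR\subseteq M\subseteq Q_\alg$.}
\]
Then $M=\RR\oplus V$ with $V:=\{b\in M:b^c=-b\}$, and $|b|^2=-b^2$ is a positive definite quadratic form on $V$. The cases considered in the introduction correspond to $M=\alg$.

Let $\cl$ be the Clifford algebra generated by $V$ with the relations $b^2=-|b|^2$. It is associative and contains a copy of $M$. We denote again by $g\mapsto g^c$ its anti-involution with $b^c=-b$ on $V$. An orthonormal basis of $V$ gives a basis of $\cl$ made of monomials, which we declare orthonormal. Then $|g|^2$ is the scalar part of $gg^c$. Since $\alg$ is alternative, $(pb)b=-|b|^2p$ for $p\in\alg$, $b\in V$. Hence the right multiplications by elements of $M$ extend to a right action
\[
 \alg\times\cl\to\alg,\qquad (p,g)\mapsto p\diamond g .
\]
Averaging over the finite group generated by the monomials, we obtain a scalar product on $\alg$ for which $1$ is a unit vector and the actions of $g$ and $g^c$ are adjoint.

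The set
\[
 \Gamma:=\{g\in\cl: gg^c=g^cg=|g|^2\}
\]
is closed, contains $M$, and is stable under products and under $g\mapsto g^c$. It contains every $g$ such that $gg^c$ is a positive real number.

For $X=g+hi$ in the complexification $\cl_\CC$ we write $\overline X:=g-hi$, $X^c:=g^c+h^ci$ and $X^*:=g^c-h^ci$. Left multiplication is a faithful representation of $\cl_\CC$ in which $X^*$ is the adjoint of $X$. Thus matrices over $\cl_\CC$ will be treated as complex matrices, with the usual adjoint, order and operator norm $\|\cdot\|$. If $X_\alpha\in\CC$ are the coordinates of $X$ in the basis of monomials, we set $|X|^2:=\sum|X_\alpha|^2$ and $N(X):=\sum X_\alpha^2$.

\begin{Def}
The \emph{upper} and \emph{lower moduli} of $X\in\cl_\CC$ are
\[
 \sigma_+(X):=|X|,\qquad \sigma_-(X):=|N(X)|/|X|,\qquad \sigma_-(0):=0 .
\]
\end{Def}

Both moduli are Lipschitz functions with constant at most $3$. They satisfy $\sigma_\pm(zX)=|z|\sigma_\pm(X)$ for $z\in\CC$, and
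\begin{equation}\label{moduli}
 \sigma_-\le\sigma_+,\qquad \sigma_\pm(\overline X)=\sigma_\pm(X),\qquad \sigma_-=\sigma_+\ \text{ on }\cl .
\end{equation}

\subsection{Slice regular functions}

We follow \cite{GhiPer11,GPR17}. Let $D\subseteq\CC$ be open and symmetric with respect to $\RR$. A function $F=F_1+F_2i$ from $D$ to the complexification of a real vector space is a \emph{stem function} if $F(\bar z)=\overline{F(z)}$. When it takes values in $\alg_\CC$, it induces the \emph{slice function}
\[
 \II(F)(r+sI):=\Psi_I(F(r+si)),\qquad \Psi_I(p+qi):=p+Iq,\qquad I\in\su_\alg .
\]
The function $\II(F)$ is \emph{slice regular} if $F$ is holomorphic, and the \emph{slice product} is $\II(F)\cdot\II(G):=\II(FG)$. A slice function determines its stem function, and is itself determined by its values on one plane $\CC_I$. Moreover $\Psi_I(iX)=I\Psi_I(X)$ (cf.\ \cite[Section~3]{GPR17}).

\begin{Def}
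We denote by $\PP$ the set of holomorphic stem functions $m=m_1+m_2i$ from $\{\re z>0\}$ to $M_\CC$ such that $\re m_1\ge|\im m_2|$. We identify $m$ with the slice regular function $\II(m)$, and with its restriction to $(0,\infty)$.
\end{Def}

If $M=\alg$ is $\CC$, $\HH$ or $\OO$, then $\re m_1-|\im m_2|$ is the minimum of $\re(m_1+Im_2)$ over $I\in\su_\alg$, so $\PP$ is the class described in the introduction. In general, in $\cl_\CC$ we have $m+m^*=2\re m_1+2(\im m_2)i$, whose eigenvalues are $2\re m_1\pm2|\im m_2|$. Hence the inequality defining $\PP$ is equivalent to $m+m^*\ge0$.

\subsection{Cauchy integrals of measures}

For a matrix function $F$ we write $F^\#(z):=F(-\bar z)^*$. For $\re z\ne0$ and $y\in\RR$ let
\[
 \omega(z):=\frac{1+|z|^2}{|\re z|},\qquad
 K(z,y):=\frac1{z-iy}-\frac{iy}{1+y^2}=\frac1{1+y^2}\Big(z+\frac{1-z^2}{z-iy}\Big).
\]
Then $\omega(z)\ge\max\{2,|z|\}$ and $|K(z,y)|\le2\omega(z)/(1+y^2)$. We call a matrix valued Radon measure $\nu$ on $\RR$ \emph{admissible} if $\int(1+y^2)^{-1}d\|\nu\|(y)<\infty$, and in this case we define
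\[
 T\nu(z):=\int_\RR K(z,y)\,d\nu(y).
\]
Here and below $C$ denotes a constant independent of $z$. We have
\begin{equation}\label{T}
 \|T\nu\|\le C\omega,\qquad (T\nu)^\#=-T(\nu^*).
\end{equation}
The second expression of $K$ shows that $T\nu$ is locally integrable on $\CC$. If we transport $\nu$ to the imaginary axis by $y\mapsto iy$, the Cauchy--Pompeiu formula says that $\bar\partial\,T\nu=\pi\nu$ in the sense of distributions.

\begin{Lem}\label{L:cauchy}
Let $F$ be a locally integrable stem function on $\CC$ such that $\bar\partial F=\pi\nu$, with $\nu$ admissible. Then $T\nu$ is a stem function and $F-T\nu$ agrees almost everywhere with an entire stem function.
\end{Lem}

\begin{proof}
The symmetry of $F$ gives $\nu(-B)=\overline{\nu(B)}$ for bounded Borel sets $B$, and $\overline{K(z,y)}=K(\bar z,-y)$. So $T\nu$ is a stem function. The rest follows from Weyl's lemma.
\end{proof}

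\begin{Rem}
If $F$ takes values in $\alg_\CC$ and $C_p$ denotes the slice inverse of $p-x$, then for each $I\in\su_\alg$
\[
 \II(T\nu)(x)=-\int_\RR\Big(C_{yI}(x)+\frac{yI}{1+y^2}\Big)\cdot_x d(\Psi_I\circ\nu)(y),
\]
because both sides are slice functions and they agree on $\CC_I$. So Lemma~\ref{L:cauchy} is an analogue of the Cauchy formula of \cite{GPR17}, with a measure in place of the derivative $\partial f/\partial x^c$.
\end{Rem}

We will use the matrix Herglotz theorem in the following form (cf.\ \cite[Section~5]{GesTse00}).

\begin{Prop}\label{P:herglotz}
Let $F$ be a holomorphic square matrix function on $\{\re z>0\}$ with $F+F^*\ge0$, extended to $\{\re z<0\}$ by $F^\#=-F$. Then
\[
 F(z)=\beta z+\gamma+T\mu(z),
\]
where $\beta\ge0$, $\gamma^*=-\gamma$, $\mu$ is a nonnegative admissible measure, and $\beta=\lim_{\lambda\to+\infty}F(\lambda)/\lambda$.
\end{Prop}

In particular $\|F\|\le C\omega$ and $\bar\partial F=\pi\mu$. Since $K(1,y)=(1+y^2)^{-1}$, we also have
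\begin{equation}\label{mass}
 \int_\RR\frac{d\|\mu\|(y)}{1+y^2}\le C\|F(1)\|,
\end{equation}
with $C$ depending only on the size of the matrices. The elements of $\PP$ will always be extended to $\{\re z<0\}$ by $m^\#=-m$. The extension is again a stem function with values in $M_\CC$.

\subsection{Canonical systems and their Weyl functions}

Let $\KK$ be the real vector space of the matrices
\[
 H=\begin{pmatrix}a&b\\-b&d\end{pmatrix},\qquad a,d\in\RR,\quad b\in V,
\]
and put $\tr H:=a+d$, $\delta(H):=ad-|b|^2$. Over $\cl$ these matrices are selfadjoint, and a direct computation gives
\begin{equation}\label{identities}
 H+SHS=\tr H,\qquad HSH=\delta(H)S,\qquad H^2=(\tr H)H-\delta(H).
\end{equation}
The set $\KK_1:=\{H\in\KK:\tr H=1,\ \delta(H)\ge0\}$ is compact and convex. By \eqref{identities}, each $H\in\KK_1$ satisfies $0\le H\le1$ and $\|H\|\ge1/2$. Its square root is a multiple of $H+\sqrt{\delta(H)}$, so it belongs to $\KK$.

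\begin{Def}
A \emph{Hamiltonian} is a measurable function $H:[0,\infty)\to\KK_1$, up to equality almost everywhere. Its \emph{transfer matrix} is the $2\times2$ matrix $W=W_H$ over $\cl_\CC$ which solves
\[
 \partial_tW(t,z)=-zW(t,z)H(t)S,\qquad W(0,z)=1 .
\]
We denote the rows of $W$ by $\phi=\phi_H$ and $\theta=\theta_H$.
\end{Def}

For each $t$, $W(t,\cdot)$ is an entire stem function. The $\alg^2$-valued solutions of \eqref{system} are $v(0)\diamond W(t,\lambda)$, and the slice regular functions $\II(v(0)\diamond W(t,\cdot))$ solve \eqref{slice system}. Differentiation gives
\begin{equation}\label{green}
 \partial_t(WSW^*)=-2(\re z)\,WHW^*,\qquad WSW^\#=S .
\end{equation}
It follows that $W^{-1}=SW^\#S$. The automorphism of $\cl_\CC$ defined by $b\mapsto-b$, followed by conjugation with $\mathrm{diag}(1,-1)$, is isometric and sends $HS$ to $-HS$. So it sends $W(t,z)$ to $W(t,-z)$, and therefore
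\begin{equation}\label{inverse norm}
 \|W(t,\lambda)^{-1}\|=\|W(t,-\lambda)\|=\|W(t,\lambda)\|\qquad\forall\lambda\in\RR .
\end{equation}

The next lemma is an instance of the description of M\"obius maps by Clifford matrices (cf.\ \cite{Ahl85}). Let $\NN$ be the set of the rows $g(\xi,1)$ and $g(1,\xi)$ with $g\in\Gamma$, $\xi\in M$. The entries of a row $v\in\NN$ lie in $\Gamma$, and $vSv^*$ and $vHv^*$ are real numbers for $H\in\KK$.

\begin{Lem}\label{L:invariance}
Let $\lambda\in\RR$. A $\cl^2$-valued solution of \eqref{system} which lies in $\NN$ at one point lies in $\NN$ everywhere.
\end{Lem}

\begin{proof}
Since $(\xi,1)=\xi(1,\xi^{-1})$ for $\xi\neq0$, we may require $|\xi|\le1$ in the definition of $\NN$. Hence $\NN$ is closed, and it suffices to prove local invariance. Let $v(t_0)=g(\xi_0,1)$ with $g\ne0$. Near $t_0$ solve
\begin{equation}\label{riccati}
 \xi'=\lambda(a\xi^2-\xi b-b\xi-d),\qquad q'=-\lambda q(a\xi-b),
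\end{equation}
with $\xi(t_0)=\xi_0$, $q(t_0)=g$. The first equation can be solved in $M$, because $\xi^2$ and $\xi b+b\xi$ belong to $M$ when $\xi$ does. The second gives $(qq^c)'=-2\lambda a(\re\xi)qq^c$, so $q\in\Gamma$. The row $q(\xi,1)$ solves \eqref{system}, hence it equals $v$. The case $v(t_0)=g(1,\xi_0)$ reduces to this one on replacing $v$ by $vS$ and $H$ by $SHS$.
\end{proof}

Fix $\lambda>0$ and put $v_\xi:=(\xi,1)W(\cdot,\lambda)$ for $\xi\in M$, and $v_\infty:=\phi(\cdot,\lambda)$. We say that $v_\xi$ is \emph{square integrable} if $\int_0^\infty v_\xi Hv_\xi^*\,dt<\infty$. The integrand is the squared norm of $(1\diamond v_\xi)H^{1/2}$ in $\alg^2$, so this is a property of the $\alg^2$-valued solution with the same initial value.

\begin{Prop}\label{P:weyl}
Let $H$ be a Hamiltonian.
\begin{itemize}
\item[(i)] For each $\lambda>0$ there is exactly one $\xi=:m_H(\lambda)\in M\cup\{\infty\}$ such that $v_\xi$ is square integrable. It is also the only $\xi$ such that $v_\xi Sv_\xi^*\ge0$ on $[0,\infty)$.
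\item[(ii)] Either $m_H\equiv\infty$ or $m_H\in\PP$. In the second case the row $\psi=\psi_H:=m_H\phi+\theta$ satisfies
\begin{equation}\label{weyl sign}
 (\re z)\,\psi(t,z)S\psi(t,z)^*\ge0\qquad\forall t\ge0,\ \re z\ne0 .
\end{equation}
\end{itemize}
\end{Prop}

\begin{proof}
If two of the rows $v_\xi$ were square integrable, so would be $\phi$ and $\theta$, and $WH^{1/2}$ would be in $L^2(0,\infty)$. The equation would then give $\|W(t,\lambda)\|^2\le C(1+t)$. By \eqref{inverse norm} we would get $1/2\le\|H^{1/2}\|^2\le C(1+t)\|WH^{1/2}\|^2$, a contradiction. So at most one $v_\xi$ is square integrable. By \eqref{green}, $v_\xi$ is square integrable whenever $v_\xi Sv_\xi^*\ge0$ on $[0,\infty)$.

For $L>0$ and $\re z>0$ let $(p,q):=(1,1)W(L,z)^{-1}$. By \eqref{green} we have $pq^*+qp^*\ge2$. So $q$ is invertible, and $m_L:=q^{-1}p$ satisfies $m_L+m_L^*\ge0$. By Lemma~\ref{L:invariance}, $m_L(\lambda)\in M$ for $\lambda>0$. Hence $m_L\in\PP$.

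Put $\psi_L:=m_L\phi+\theta$. If $\re z>0$, then $\psi_L(L,z)=q^{-1}(1,1)$. If $\re z<0$, the identity $\psi_LS\psi_L^\#=m_L+m_L^\#=0$ shows that $\psi_L(L,z)$ has the form $(X,-X)$. In both cases $\psi_L$ satisfies the inequality in \eqref{weyl sign} at $t=L$, and therefore on $[0,L]$, by \eqref{green}.

Consequently every cluster point $\xi\in M\cup\{\infty\}$ of $m_L(\lambda)$ as $L\to\infty$ satisfies $v_\xi Sv_\xi^*\ge0$; for $\xi=\infty$ one uses the rows $m_L^{-1}\psi_L$. This proves (i), and also that $m_L(\lambda)\to m_H(\lambda)$. If one value $m_H(\lambda)$ is finite, the functions $m_L$ are locally uniformly bounded for large $L$, since they have nonnegative real part. By Vitali's theorem they converge to an element of $\PP$, and \eqref{weyl sign} follows in the limit.
\end{proof}

Replacing $v$ by $vS$ we see that
\begin{equation}\label{inversion}
 m_{SHS}(\lambda)=m_H(\lambda)^{-1}\qquad\forall\lambda>0 .
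\end{equation}


\section{Inverse spectral theorem}

Three lemmas prepare the proof. The first controls the growth of the solutions in terms of
\[
 \tau_H(t):=\int_0^t\sqrt{\delta(H(s))}\,ds ,
\]
as in the classical Krein--de Branges formula for the exponential type.

\begin{Lem}\label{L:growth}
Let $H$ be a Hamiltonian with $m_H\in\PP$, and let $t\ge0$, $\eps>0$. There is a constant $C$ such that, for $\re z\ne0$,
\[
 \|W(t,z)\|\le Ce^{\tau_H(t)|\re z|+\eps|z|},\qquad
 \|\psi(t,z)\|\le C\omega(z)e^{-\tau_H(t)|\re z|}.
\]
\end{Lem}

\begin{proof}
Given $\eta\in(0,1)$, choose a step function $H_0:[0,t]\to\KK_1$ with $\int_0^t\|H-H_0\|\le\eta$, and let $P:=H_0+\eta$. On an interval where $P$ is constant, $Y:=WP^{1/2}$ solves $Y'=-zY(Z+B)$, where
\[
 Z:=P^{1/2}SP^{1/2},\qquad B:=P^{-1/2}(H-P)SP^{1/2}.
\]
The matrix $Z$ is selfadjoint, and $Z^2=\delta(P)$ by \eqref{identities}. Variation of constants and Gronwall's inequality on each of the finitely many intervals give
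\[
 \|W(t,z)\|\le C_\eta\exp\Big(|\re z|\int_0^t\sqrt{\delta(P)}+|z|\int_0^t\|B\|\Big).
\]
As $\eta\to0$ the first integral tends to $\tau_H(t)$, while the second is at most $(1+t)\sqrt{2\eta}$. This proves the first estimate.

Let $\kappa$ be the sign of $\re z$, and set $\chi(s):=e^{\kappa z\tau_H(s)}\psi(s,z)$ and $\Pi:=H-\kappa\sqrt{\delta(H)}\,S$. By \eqref{identities}, $\Pi$ is an orthogonal projection. We have $\chi'=-z\chi\Pi S$, and hence $(\chi S\chi^*)'=-2(\re z)\chi\Pi\chi^*$. Together with \eqref{weyl sign} this gives
\[
 |\re z|\,\Big\|\int_0^t\chi\Pi\chi^*\Big\|\le\|m_H(z)\|\le C\omega(z).
\]
By the Cauchy--Schwarz inequality,
\[
 \|\chi(t)\|\le\|\chi(0)\|+|z|\,\big(Ct\,\omega(z)/|\re z|\big)^{1/2}\le C'\omega(z),
\]
which is the second estimate.
\end{proof}

An entire function $F$ has \emph{zero type} if $\log^+\|F(z)\|=o(|z|)$, and it is \emph{affine} if it is a polynomial of degree at most one. An entire function of zero type which is bounded on $\RR$ is constant (cf.\ \cite[Chapter~6]{Boa54}). Applying this to
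\begin{equation}\label{F0}
 F_0(z):=\big(F(z)-F(0)-zF'(0)\big)/z^2,
\end{equation}
we see that a function $F$ of zero type which is $O(|\lambda|)$ as $\lambda\to\pm\infty$ is affine.

The next lemma is the point where stem functions behave better than general matrix functions.

\begin{Lem}\label{L:two functions}
Let $F,G:\CC\to\cl_\CC$ be entire stem functions of zero type. Suppose that, for $\re z\ne0$,
\begin{equation}\label{min}
 \min\{\sigma_+(F),\sigma_-(G)\}\le C\omega,\qquad \min\{\sigma_-(F),\sigma_+(G)\}\le C\omega .
\end{equation}
Then $F$ or $G$ is affine.
\end{Lem}

\begin{proof}
Define $F_0$ and $G_0$ as in \eqref{F0}, and suppose that neither vanishes identically. The moduli are Lipschitz and homogeneous. Hence there is $C_0\ge1$ such that, for $|z|\ge1$, the inequalities \eqref{min} hold for $F_0,G_0$ with right hand side $C_0/|\re z|$. If $F_0$ were constant, it would be a nonzero element of $\cl$, so that $\sigma_-(F_0)>0$. Then $G_0(\lambda)\to0$ as $\lambda\to\pm\infty$, and $G_0\equiv0$. Thus $F_0$ is not constant, and the same holds for $G_0$.

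Let $u_\pm:=\log^+\sigma_\pm(F_0)$ and $w_\pm:=\log^+\sigma_\pm(G_0)$, and define
\[
 u:=\begin{cases}u_+&\text{if }\im z\ge0,\\ u_-&\text{if }\im z\le0,\end{cases}
 \qquad
 w:=\begin{cases}w_-&\text{if }\im z\ge0,\\ w_+&\text{if }\im z\le0.\end{cases}
\]
By \eqref{moduli}, $u$ and $w$ are well defined and locally Lipschitz on $\CC$. They are nonnegative, unbounded and $o(|z|)$. By the maximum principle, neither vanishes identically on a large circle centered at $0$. Moreover
\begin{equation}\label{disjoint}
 u(z)w(z)=0\qquad\text{if }|\re z|\ge C_0 .
\end{equation}

The functions $u_+$ and $u_++u_-=\max\{0,\log|F_0|,\log|N(F_0)|\}$ are subharmonic. Let $\eta\ge0$ be a radial Lipschitz function with compact support. Test the first function against $\eta(u_+-u_-)\ge0$, the second against $\eta u_-\ge0$, and add. We get
\[
 \int_\CC\nabla u_+\cdot\nabla(\eta u_+)+\int_\CC\nabla u_-\cdot\nabla(\eta u_-)\le0 .
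\]
Both integrands are invariant under $z\mapsto\bar z$. Therefore
\begin{equation}\label{variational}
 \int_\CC\nabla u\cdot\nabla(\eta u)\le0 .
\end{equation}
Let $D_u(r):=\int_{|z|<r}|\nabla u|^2$. With $\eta=\zeta^2$, \eqref{variational} yields $\int\zeta^2|\nabla u|^2\le4\int u^2|\nabla\zeta|^2$. Choosing a radial cutoff $\zeta$ between the radii $r$ and $2r$, we obtain
\begin{equation}\label{upper}
 D_u(r)\le C\max_{|z|\le2r}u^2=o(r^2).
\end{equation}
If instead $\eta$ tends to the characteristic function of a disk, we obtain in polar coordinates
\[
 D_u(r)\le\int_0^{2\pi}u\,r\partial_ru\,d\vartheta\qquad\text{for almost every }r .
\]

For large $r$ let $\ell_u(r)\in(0,2\pi]$ be the angular measure of $\{u>0\}$ on the circle $|z|=r$. Put $\alpha_u:=\pi/\ell_u$ if $u$ has a zero on this circle, and $\alpha_u:=0$ otherwise. Wirtinger's inequality on each arc of $\{u>0\}$ gives $\alpha_u^2\int u^2\,d\vartheta\le\int(\partial_\vartheta u)^2\,d\vartheta$. Hence, for almost every large $r$,
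\begin{equation}\label{carleman}
 2\alpha_uD_u\le\int_0^{2\pi}\big(\alpha_u^2u^2+(r\partial_ru)^2\big)\,d\vartheta\le rD_u' .
\end{equation}
The function $w$ satisfies \eqref{upper} and \eqref{carleman} as well.

By \eqref{disjoint} we have $\ell_u+\ell_w\le2\pi(1+C_0/r)$. If both $u$ and $w$ have a zero on the circle, then
\[
 \alpha_u+\alpha_w\ge\frac{4\pi}{\ell_u+\ell_w}\ge2-\frac{2C_0}r .
\]
If $u$ has no zero and $r\ge4C_0$, then $\ell_w\le2\pi C_0/r$ and $\alpha_w\ge2$. The case in which $w$ has no zero is symmetric. Thus \eqref{carleman} gives $(\log D_uD_w)'\ge4/r-4C_0/r^2$ for almost every large $r$. It follows that $r^{-4}D_uD_w$ is bounded away from zero as $r\to\infty$, which contradicts \eqref{upper}.
\end{proof}

The last lemma recognizes an initial interval on which $H$ is a constant projection. If $P\in\KK_1$ and $\delta(P)=0$, then $P^2=P$ and $PSP=0$. So the transfer matrix of the constant Hamiltonian $P$ is $1-ztPS$, and
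\begin{equation}\label{step}
 (1-\lambda tPS)S(1-\lambda tPS)^*=S-2\lambda tP\qquad\forall\lambda\in\RR .
\end{equation}

\begin{Lem}\label{L:projection}
Let $H$ be a Hamiltonian, let $\ell>0$, and let $P\in\KK_1$ with $\delta(P)=0$. Suppose that for each $\lambda>0$ the system \eqref{system} has a nonzero solution $v_\lambda$ with values in $\NN$ such that
\[
 v_\lambda Sv_\lambda^*\ge0\ \text{ on }[0,\infty),\qquad v_\lambda(0)(S-2\lambda\ell P)v_\lambda(0)^*\ge0 .
\]
Then $H=P$ almost everywhere on $(0,\ell)$.
\end{Lem}

\begin{proof}
If $H=P$ on $(0,\ell_0)$ with $0\le\ell_0<\ell$, then by \eqref{step} the Hamiltonian $H(\ell_0+\cdot)$ satisfies the hypothesis with $\ell-\ell_0$ in place of $\ell$. Taking $\ell_0$ maximal, we see that it suffices to prove that $H=P$ on some interval $(0,\eps)$.

Normalize $\|v_\lambda(0)\|=1$. Since $S=PS+SP$, at $t=0$ we have
\[
 2\lambda\ell\,\|v_\lambda P\|^2\le v_\lambda Sv_\lambda^*\le2\|v_\lambda P\| .
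\]
So $\|v_\lambda(0)P\|\le(\lambda\ell)^{-1}$ and $v_\lambda(0)Sv_\lambda(0)^*\le2(\lambda\ell)^{-1}$. By \eqref{green}, the rows $w_\lambda:=\lambda v_\lambda H^{1/2}$ satisfy $\int_0^\infty\|w_\lambda\|^2\le1/\ell$. Along a sequence $\lambda\to\infty$, the $w_\lambda$ converge weakly in $L^2$ to some $w$, and the $v_\lambda(0)$ converge. Since $v_\lambda'=-w_\lambda H^{1/2}S$, the $v_\lambda$ converge pointwise to a locally absolutely continuous row $v$, and
\[
 \|v(0)\|=1,\qquad v(0)P=0,\qquad vH=0,\qquad v'=-wH^{1/2}S ,
\]
the last two equalities holding almost everywhere.

Choose $\eps>0$ with $\|v\|\ge1/2$ on $(0,\eps)$. There $vH=0$ and \eqref{identities} force $\delta(H)=0$. Hence $H^{1/2}=H$ and $v'H=-wHSH=0$. The matrix $H-P\in\KK$ has trace zero, so its square is a scalar, and
\[
 \|v\|\,\|H-P\|=\|v(H-P)\|=\|vP\| .
\]
Therefore $\|(vP)'\|=\|v'(P-H)\|\le2\|v'\|\,\|vP\|$. Gronwall's inequality gives $vP=0$, and so $H=P$ on $(0,\eps)$.
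\end{proof}

We can now state our main result.

\begin{Thm}[Inverse spectral theorem]\label{T:main}
Let $\alg$ be a finite dimensional real alternative *-algebra with unit, and let $M$ be a real subspace with $\RR\subseteq M\subseteq Q_\alg$. If two Hamiltonians $H_1$ and $H_2$ with entries in $M$ have the same Weyl function, then $H_1=H_2$ almost everywhere.
\end{Thm}

We comment on the statement before proving it.

\begin{Rem}\
\begin{itemize}
\item[(i)] For $\dim M\le2$ this is de Branges' theorem. The new cases include $M=\HH$, $M=\OO$ and the paravectors of $\RR_{0,n}$ for all $n\ge2$.
\item[(ii)] Both normalizations in the definition of a Hamiltonian are needed. The condition $\tr H=1$ fixes the variable $t$. Adding a real part to $b$ amounts to adding a multiple of $S$ to $H$. This multiplies the solutions of \eqref{system} by a positive function, so it does not affect the inequality which characterizes $m_H$ in Proposition~\ref{P:weyl}(i).
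\end{itemize}
\end{Rem}

\begin{proof}[Proof of Theorem \ref{T:main}]
By \eqref{inversion} we may assume that the common Weyl function $m$ belongs to $\PP$. Let $\mu$ be its measure in Proposition~\ref{P:herglotz}. For $t_1,t_2\ge0$ and $j=1,2$ we write $W_j:=W_{H_j}(t_j,\cdot)$, and we define $\phi_j$, $\theta_j$, $\psi_j$, $\tau_j$ in the same way. Consider the $2\times2$ matrices of stem functions
\[
 A_{jk}:=\phi_j^\#\psi_k=\phi_j^\#m\phi_k+\phi_j^\#\theta_k,\qquad j,k\in\{1,2\},
\]
defined for $\re z\ne0$. Since $m^\#=-m$, we have
\begin{equation}\label{sum}
 A_{jk}+A_{kj}^\#=\phi_j^\#\theta_k+\theta_j^\#\phi_k=W_j^\#SW_k=SW_j^{-1}W_k .
\end{equation}

\smallskip
\emph{Step 1: the diagonal terms.} Let $A:=A_{jj}$. By \eqref{sum}, $A-S=-\psi_j^\#\phi_j$ and $(A-S/2)^\#=-(A-S/2)$. Let $\re z>0$. Then $\psi_jS\psi_j^*\ge0$ by \eqref{weyl sign}, and $\phi_jS\phi_j^*\le0$ by \eqref{green}. Hence
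\[
 A+A^*-S=ASA^*-(A-S)S(A-S)^*\ge0 .
\]
So Proposition~\ref{P:herglotz} applies to $A_{jj}-S/2$. In particular
\begin{equation}\label{diagonal}
 \|A_{jj}\|\le C\omega .
\end{equation}

\smallskip
\emph{Step 2: removal of the Cauchy integrals.} The functions $A_{jk}$ are locally integrable, and
\[
 \bar\partial A_{jk}=\pi\nu_{jk},\qquad d\nu_{jk}(y):=\phi_j(iy)^*\,d\mu(y)\,\phi_k(iy).
\]
For a Borel set $B\subseteq\RR$ put $\rho_{jk}(B):=\int_B(1+y^2)^{-1}d\|\nu_{jk}\|(y)$. By Step 1 and \eqref{mass}, $\rho_{jj}(\RR)$ is finite, and locally bounded as a function of $t_j$. Since $\mu\ge0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
 \rho_{jk}(B)^2\le\rho_{jj}(B)\,\rho_{kk}(B).
\end{equation}
Thus all the $\nu_{jk}$ are admissible. By Lemma~\ref{L:cauchy},
\[
 E_{12}:=A_{12}-T\nu_{12},\qquad E_{21}:=A_{21}-T\nu_{21}
\]
extend to entire stem functions. Since $\nu_{21}^*=\nu_{12}$, from \eqref{T} and \eqref{sum} we get
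\begin{equation}\label{E}
 \|E_{jk}-A_{jk}\|\le C\omega,\qquad E_{12}+E_{21}^\#=SW_1^{-1}W_2 .
\end{equation}

For fixed $z$ with $\re z\ne0$, the matrices $E_{12}(z)$ and $E_{21}(z)$ are separately continuous in $t_1$ and $t_2$. Indeed, fix $t_2$ and let $t_1$ vary in a bounded interval. The matrices $A_{jk}(z)$ and the integrals of $K(z,y)\,d\nu_{jk}(y)$ over $|y|\le R$ are continuous in $t_1$. By \eqref{CS}, the integrals over $|y|>R$ are bounded by $C\omega(z)\rho_{22}(\{|y|>R\})^{1/2}$, so they tend to zero uniformly in $t_1$ as $R\to\infty$. The argument for $t_2$ is the same.

\smallskip
\emph{Step 3: for every $(t_1,t_2)$, one of $E_{12}$, $E_{21}$ is affine.} Let $\{j,k\}=\{1,2\}$. By Lemma~\ref{L:growth} and \eqref{E}, for each $\eps>0$ we have
\begin{equation}\label{Egrowth}
 \|E_{jk}(z)\|\le C_\eps\,\omega(z)\big(1+e^{(\tau_j-\tau_k)|\re z|+\eps|z|}\big).
\end{equation}
The function $\log\|E_{jk}\|$ is subharmonic, and the mean of $\log\omega$ on the unit disk centered at $z$ is $O(\log(2+|z|))$. Hence $E_{jk}$ has zero type if $\tau_j\le\tau_k$. If $\tau_j<\tau_k$, then \eqref{Egrowth} with $\eps<\tau_k-\tau_j$ also gives $E_{jk}(\lambda)=O(|\lambda|)$ as $\lambda\to\pm\infty$, so $E_{jk}$ is affine. If $t_j=0$, then $\phi_j$ is constant and $\|E_{jk}\|\le C\omega$. So we also have that
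\begin{equation}\label{ends}
 E_{jk}\text{ is affine if }t_j=0 .
\end{equation}

Suppose now that $\tau_1=\tau_2$, so that both functions have zero type. Let $F$ be any entry of $E_{12}$ and $G$ any entry of $E_{21}$. The corresponding entries of $A_{12}$ and $A_{21}$ have the form $X=p_1q_2$ and $Y=p_2q_1$, where $p_j$ is an entry of $\phi_j^\#$ and $q_j$ is an entry of $\psi_j$. For real $z\ne0$ these four entries lie in $\Gamma$, by Lemma~\ref{L:invariance}. Therefore
\begin{equation}\label{rank one}
 N(X)\,Y=p_2\,(q_2q_2^c)\,(p_1^cp_1)\,q_1=(p_2q_2)\,X^c\,(p_1q_1).
\end{equation}
All terms are holomorphic, so \eqref{rank one} holds in both half-planes. Since $p_jq_j$ is an entry of $A_{jj}$, \eqref{diagonal} yields $|N(X)|\,|Y|\le C\omega^2|X|$. The same holds with $X$ and $Y$ exchanged, that is
\[
 \sigma_-(X)\,\sigma_+(Y)\le C\omega^2,\qquad \sigma_+(X)\,\sigma_-(Y)\le C\omega^2 .
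\]
So $X$ and $Y$ satisfy \eqref{min}. By \eqref{E} and the Lipschitz continuity of the moduli, so do $F$ and $G$. Lemma~\ref{L:two functions} shows that $F$ or $G$ is affine. The entries were arbitrary, hence $E_{12}$ or $E_{21}$ is affine.

\smallskip
\emph{Step 4: conclusion.} Fix $t>0$ and let $(t_1,t_2)$ run over the broken line with vertices $(0,t)$, $(t,t)$, $(t,0)$. Only one variable changes on each segment. So, by Step 2, the set where $E_{12}$ is affine and the set where $E_{21}$ is affine are closed. They cover the line by Step 3, and they are not empty by \eqref{ends}. Hence they have a common point. Exchanging the indices if necessary, we may assume that it is $(s,t)$ with $s\le t$.

At this point $W_1^{-1}W_2$ is affine, by \eqref{E}. Expanding at $z=0$ we find
\begin{equation}\label{quotient}
 W_{H_2}(t,z)=W_{H_1}(s,z)(1-zBS),\qquad B:=\int_0^tH_2-\int_0^sH_1\in\KK .
\end{equation}
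By \eqref{green} and \eqref{identities},
\[
 S=(1-zBS)S(1+zSB)=(1-z^2\delta(B))S ,
\]
so $\delta(B)=0$. Let $\ell:=\tr B=t-s$. If $\ell=0$, then $B=0$, because $\delta$ is negative definite on the matrices of trace zero. If $\ell>0$, then $B=\ell P$ with $P\in\KK_1$ and $\delta(P)=0$. In this case put $v_\lambda:=\psi_{H_1}(s+\cdot,\lambda)$ for $\lambda>0$. By \eqref{quotient}, \eqref{step} and \eqref{weyl sign},
\[
 v_\lambda(0)(S-2\lambda\ell P)v_\lambda(0)^*=\psi_{H_2}(t,\lambda)S\psi_{H_2}(t,\lambda)^*\ge0 .
\]
Lemma~\ref{L:projection}, applied to $H_1(s+\cdot)$, gives $H_1=P$ on $(s,t)$.

In both cases the right hand side of the first equality in \eqref{quotient} is $W_{H_1}(t,z)$. Thus $W_{H_1}(t,\cdot)=W_{H_2}(t,\cdot)$. Differentiating at $z=0$ we get $\int_0^tH_1=\int_0^tH_2$. Since $t$ is arbitrary, $H_1=H_2$ almost everywhere.
\end{proof}

\begin{Cor}[Inverse monodromy theorem]
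Let $H_j:[0,L_j]\to\KK_1$, $j=1,2$, be measurable. Suppose that, for every $\lambda>0$, the maps $v(0)\mapsto v(L_j)$ of $\alg^2$ defined by the two systems \eqref{system} coincide. Then $L_1=L_2$ and $H_1=H_2$ almost everywhere.
\end{Cor}

\begin{proof}
The derivatives at $\lambda=0$ show that $H_1$ and $H_2$ have the same integral, whose trace is $L_1=L_2$. Extend both to $[0,\infty)$ by the same element of $\KK_1$. The two extensions have the same Weyl function, and Theorem~\ref{T:main} applies.
\end{proof}


\section{Applications: functions with nonnegative real part}

We now determine the set $\WW$ of all Weyl functions. By Theorem~\ref{T:main}, this gives a parametrization of $\PP\cup\{\infty\}$ by Hamiltonians.

We endow the set of Hamiltonians with the weak* topology of $L^\infty$. It is compact and metrizable, because $\KK_1$ is compact and convex. On $\PP\cup\{\infty\}$ we consider pointwise convergence on $(0,\infty)$, with values in the sphere $M\cup\{\infty\}$. For sequences in $\PP$ with limit in $\PP$ this is locally uniform convergence, by Vitali's theorem.

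Let $H_n\to H$ and $\lambda>0$. The matrices $W_{H_n}(\cdot,\lambda)$ are uniformly Lipschitz on bounded intervals, and every locally uniform limit of a subsequence solves the integral equation of $W_H(\cdot,\lambda)$. So they converge to $W_H(\cdot,\lambda)$. The inequality in Proposition~\ref{P:weyl}(i) then passes to every cluster point of $m_{H_n}(\lambda)$, which must therefore be $m_H(\lambda)$. We record the conclusion.

\begin{Prop}\label{P:continuous}
The map $H\mapsto m_H$ is continuous. In particular $\WW$ is compact.
\end{Prop}

Next, $\WW$ is stable under three operations:
\begin{equation}\label{operations}
 m\mapsto m^{-1},\qquad m\mapsto m+\beta z\quad(\beta\ge0),\qquad m\mapsto m+\gamma\quad(\gamma\in V).
\end{equation}
The first is \eqref{inversion}. The second is obtained by placing before $H$ an interval of length $\beta$ on which the Hamiltonian is $\mathrm{diag}(0,1)$. For the third, let $U:=\left(\begin{smallmatrix}1&0\\ \gamma&1\end{smallmatrix}\right)$, so that $USU^*=S$ and $(\xi,1)U=(\xi+\gamma,1)$. If $v$ solves \eqref{system}, then $vU$ solves the system with matrix
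\[
 U^{-1}H(U^{-1})^*=\begin{pmatrix}a&b+a\gamma\\-b-a\gamma&d+a|\gamma|^2-b\gamma-\gamma b\end{pmatrix}\in\KK .
\]
This matrix is nonnegative, has the same $\delta$ as $H$, and has trace between two positive constants. A change of the variable $t$ turns it into a Hamiltonian, whose Weyl function is $m_H+\gamma$ by Proposition~\ref{P:weyl}(i). Note also that $0\in\WW$, since it corresponds to $H=\mathrm{diag}(1,0)$.

Call $m\in\PP$ \emph{lossless} if it is the restriction of a rational function which satisfies $m^\#=-m$ on $\CC$. We claim that every lossless $m$ belongs to $\WW$. Write $m=p/q$, where $p$ is a polynomial with coefficients in $M$ and $q$ is a real polynomial. After multiplying both by $q$, we may assume that $q$ divides the real polynomial $pp^c$. We argue by induction on $\deg q$, using the descent of Cassels \cite{Cas64}.

Divide: $p=qh+p_1$ with $\deg p_1<\deg q$. By Proposition~\ref{P:herglotz} and the identity $h^\#=-h$, we have $h=\beta z+\gamma$ with $\beta\in[0,\infty)$ and $\gamma\in V$, and $r:=m-h=p_1/q$ is lossless. If $p_1=0$, then $m\in\WW$ by \eqref{operations}. Otherwise $p_1p_1^c=qq_1$ for a nonzero real polynomial $q_1$ with $\deg q_1<\deg q$, and
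\[
 r^{-1}=p_1^c/q_1 .
\]
Off a finite subset of the right half-plane we have $r^{-1}+(r^{-1})^*=r^{-1}(r+r^*)(r^{-1})^*\ge0$. This excludes poles there, so $r^{-1}$ is lossless. Since $q_1$ divides $p_1^cp_1$, the inductive hypothesis gives $r^{-1}\in\WW$. Then $m\in\WW$ by \eqref{operations}, and the claim follows.

Finally, let $m\in\PP$ be arbitrary and write $m=\beta z+\gamma+T\mu$ as in Proposition~\ref{P:herglotz}. The measure $\mu=\pi^{-1}\bar\partial m$ takes values in $M_\CC$ and satisfies $\mu(-B)=\overline{\mu(B)}$. Hence $T\mu$ and $\beta z+\gamma$ are stem functions with values in $M_\CC$. Let $\mu_n$ be the image of the restriction of $\mu$ to $[-n,n]$ under the odd map $y\mapsto\mathrm{sign}(y)\lfloor n|y|\rfloor/n$. The functions $\beta z+\gamma+T\mu_n$ are lossless, and they tend to $m$ by dominated convergence. By Proposition~\ref{P:continuous}, $m\in\WW$. Also $\infty\in\WW$, by \eqref{inversion}.

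Together with Theorem~\ref{T:main}, this shows that $H\mapsto m_H$ is a continuous bijection from a compact space onto a Hausdorff space. We have thus obtained \eqref{intro:main} in the following sharper form.

\begin{Prop}\label{P:onto}
The map $H\mapsto m_H$ is a homeomorphism from the set of Hamiltonians with entries in $M$ onto $\PP\cup\{\infty\}$. In particular, if $\alg$ is $\HH$ or $\OO$, every slice regular function with nonnegative real part on $\{x\in\alg:\re x>0\}$ is the Weyl function of exactly one Hamiltonian, which depends continuously on it.
\end{Prop}

\begin{ex}
Let $M=\alg=\OO$, and let $e_1,e_2,e_3$ be orthogonal imaginary units with $e_3$ orthogonal to $e_1e_2$. For $e\in\su_\OO$ put
\[
 P_e:=\frac12\begin{pmatrix}1&e\\-e&1\end{pmatrix}.
\]
The constant Hamiltonian $P_e$ has Weyl function $e$, because $(e,1)P_e=0$. Where $H=P_e$, the first equation in \eqref{riccati} reads $\xi'=\lambda(\xi-e)^2/2$. Hence placing an interval of length $2$ with value $P_e$ before a Hamiltonian changes its Weyl function $m$ into
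\[
 e+\big(\lambda+(m-e)^{-1}\big)^{-1}.
\]
Let $H$ be equal to $P_{e_1}$ on $(0,2)$, to $P_{e_2}$ on $(2,4)$ and to $P_{e_3}$ on $(4,\infty)$. Applying the last formula twice, we find
\[
 m_H(x)=(4x^4+8x^2+1)^{-1}\big(4x^3+4x+(4x^4+6x^2)e_1+2x^2e_2+e_3\big).
\]
The values of this function on $(0,\infty)$ generate $\OO$, so they lie in no associative subalgebra. By Theorem~\ref{T:main}, no other measurable Hamiltonian has this Weyl function.
\end{ex}


\end{document}
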